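\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\title{A characterization of the small completely multiplicative functions with sum zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Kahane and Saias asked which completely multiplicative functions $f$, bounded on the primes, satisfy $\sum f(n)/n=0$. We answer this question with a necessary and sufficient condition on the numbers $f(p)$ (theorem~1).

Written in terms of Euler products, the criterion remains true when the $f(p)$ are only uniformly integrable, and it then describes convergence to any prescribed sum (theorem~2). It fails under a bounded first moment, even if $|f(p)|$ grows arbitrarily slowly (theorem~3).

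We then find all the compact convex sets of values for which the two criteria of Kahane and Saias are valid (theorem~4), extend their sufficient condition (theorem~5), and characterize the logarithmic rates of convergence (theorem~6).

\section{Small $CMO$ functions, theorem 1}

A function on the positive integers is $CM$ if it is completely multiplicative and takes the value $1$ at $1$. Following Kahane and Saias \cite{KS}, it is $CMO$ if, in addition, its partial sums tend to zero. A function $f(n)/n$ is \emph{small} if $f$ is $CM$ and bounded on the primes. The first small $CMO$ function is Euler's example, in which $f(p)=-1$ for all $p$.

Section 7 of \cite{KS} gives three families of small $CMO$ functions. It ends by asking for a common generalization and, if possible, a characterization of all of them. To state the answer, put
$$
S(x,t)=\sum_{p\le x}\frac{\re(f(p)p^{-it})}{p},\qquad
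\Delta(x,t)=S(x,t)-\log(1+|t|\log x),
$$
and $S(x)=S(x,0)$. Call a $CM$ function $f$ \emph{admissible} if $|f(p)|<p$ for all $p$. This is necessary for the convergence of $\sum f(n)/n$, since $f(p^k)/p^k$ must tend to $0$.

\begin{theorem}
Let $f$ be a $CM$ function, bounded on the primes. Then $f(n)/n$ is $CMO$ if and only if $f$ is admissible and
\begin{equation}\label{crit}
\lim_{x\to+\infty}\ \sup_{t\in\R}\ \Delta(x,t)=-\infty .
\end{equation}
\end{theorem}

Earlier work is recalled in section 2. Theorems 2 to 6 are stated in sections 3 to 5, and section 6 contains two auxiliary results. Theorems 1 and 2 are proved in section 7, and theorems 3, 4, 5 and 6 in sections 8, 9, 10 and 11.

The letter $p$ always denotes a prime. Implied constants may depend on $f$ unless the contrary is said, but never on $x$ or $t$.

\section{The earlier criteria}

Consider the two conditions
\begin{gather}
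S(x)\to-\infty,\label{C0}\\
S(x)\to-\infty\quad\text{and}\quad S(x,\tau)-\log\log x\to-\infty\ \text{ for each real }\tau\ne0.\label{C1}
\end{gather}
Clearly \eqref{crit} implies \eqref{C1}, which implies \eqref{C0}. Since $\sum_p p^{-1-i\tau}$ converges for $\tau\neq0$, theorems 7, 8 and 9 of \cite{KS} can be put as follows, for an admissible $f$.

\medskip\noindent\textbf{KS7.} \emph{If $|1+f(p)|\le1$ for all $p$, then $f(n)/n$ is $CMO$ if and only if \eqref{C1} holds.}

\medskip\noindent\textbf{KS8.} \emph{If $|f(p)|\le1$ and $\re f(p)\le0$ for all $p$, then $f(n)/n$ is $CMO$ if and only if \eqref{C0} holds.}

\medskip\noindent\textbf{KS9.} \emph{If $|f(p)|\le1$ for all $p$ and
\begin{equation}\label{KS9}
\limsup_{x\to+\infty}\frac1{\pi(x)}\sum_{p\le x}|1+f(p)|^2<1,
\end{equation}
then $f(n)/n$ is $CMO$.}

\medskip
The first result rests on Hal\'asz's theorem \cite{Hal}, and the second on an upper bound of Montgomery and Vaughan \cite{MV} for $\sum_{n\le x}f(n)/n$. When $|f|\le1$, the sufficiency of \eqref{crit} can also be deduced from the form of that bound given in \cite[\S13]{KS}. The point of theorem 1 is that the bound on $f(p)$ is arbitrary. The later estimates of Hal\'asz type for these sums, due to Goldmakher \cite{Gol}, Lamzouri and Mangerel \cite{LM}, Granville and Mangerel \cite{GM}, and Klurman and Mangerel \cite{KM}, also concern values in the unit disc.

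For larger values, the closest result is theorem 1.1 of Granville, Harper and Soundararajan \cite{GHS}. It bounds the unweighted sums $\sum_{n\le x}f(n)$ of a divisor-bounded function in terms of maxima of its Dirichlet series on long vertical segments.

Our sufficiency proof follows the method of Hal\'asz: an identity involving von Mangoldt's function, then Plancherel's theorem. From \cite{GHS} we take the idea of setting the small primes aside and applying the Brun--Titchmarsh inequality to the others. We use it to replace the primes by a bounded density, and this step will also allow unbounded values of $f(p)$.

\section{Unbounded functions, theorems 2 and 3}

For an admissible $f$ and $c\in\C$, write
$$
P(x,t)=\prod_{p\le x}\Big(1-\frac{f(p)}{p^{1+it}}\Big)^{-1},\qquad
\M_c(x)=\sup_{t\in\R}\frac{|P(x,t)-c|}{1+|t|\log x}.
$$
If $\sum|f(p)|^2/p^2<\infty$, then $\log|P(x,t)|=S(x,t)+O(1)$, so that
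\begin{equation}\label{MD}
\M_0(x)\asymp\exp\Big(\sup_t\Delta(x,t)\Big).
\end{equation}
Theorem 1 is therefore contained in the case $c=0$ of the next statement.

\begin{theorem}
Let $f$ be an admissible $CM$ function such that
\begin{equation}\label{UI}
\lim_{M\to+\infty}\ \limsup_{x\to+\infty}\ \frac1{\log x}\sum_{\substack{p\le x\\|f(p)|>M}}\frac{|f(p)|\log p}{p}=0,
\end{equation}
and let $c\in\C$. The series $\sum f(n)/n$ converges to $c$ if and only if $\M_c(x)\to0$ as $x\to+\infty$.
\end{theorem}

Hypothesis \eqref{UI} is uniform integrability on the primes. An analogous hypothesis on the integers was introduced in the study of mean values by Indlekofer \cite{Ind}. By partial summation, \eqref{UI} holds as soon as
\begin{equation}\label{Phi}
\sum_{p\le x}\Phi(|f(p)|)\ll\pi(x)
\end{equation}
for some $\Phi\ge0$ with $\Phi(y)/y\to+\infty$.

One would like to remove \eqref{UI} altogether. This is impossible.

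\begin{theorem}
Let $\omega(p)\ge1$ tend to infinity with $p$. There is an admissible $CM$ function $f$ with
$$
|f(p)|\le\omega(p)\quad\text{for all }p,\qquad\sum_{p\le x}|f(p)|\ll\pi(x),
$$
for which \eqref{crit} holds and $\M_0(x)\to0$, but the partial sums of $\sum f(n)/n$ are unbounded.
\end{theorem}

Three remarks are in order.

\medskip\noindent\textbf{1)} For a nondecreasing $\omega\ge1$, the criterion is valid for all admissible $f$ with $|f(p)|\le\omega(p)$ exactly when $\omega$ is bounded.

\medskip\noindent\textbf{2)} For a convex increasing $\Phi\ge0$, it is valid for all admissible $f$ satisfying \eqref{Phi} exactly when $\Phi(y)/y\to+\infty$. Indeed, otherwise $\Phi(y)\ll1+y$.

\medskip\noindent\textbf{3)} We do not characterize all $CMO$ functions. For instance, the functions $\chi(n)/n^\rho$ attached to the zeros of Dirichlet $L$-functions lie outside the scope of theorem 2.

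\section{Values in a convex set, theorem 4}

When does \eqref{crit} reduce to \eqref{C0} or to \eqref{C1}? Let $D\subset\C$ be compact and convex. Let $\mathcal F(D)$ be the set of admissible $CM$ functions with $f(p)\in D$ for all but finitely many $p$. We suppose that $D$ meets the half-plane $\re z<0$, since otherwise \eqref{C0} never holds. Put
$$
\mu_D(\lambda)=\frac1{2\pi}\int_0^{2\pi}\max_{z\in D}\re\big(z(e^{-i\theta}-\lambda)\big)\,d\theta\qquad(0\le\lambda\le1).
$$
By Cauchy's formula, $2\pi\mu_D(0)$ is the perimeter of $D$, a segment being counted twice. Integrals of this kind, and extremal functions of the form $f(p)=\xi(t\log p)$, come from the work of Hall and Tenenbaum \cite{HT} and of Hall \cite{Hall} on unweighted means.

\begin{theorem}
\textup{(i)} Condition \eqref{C0} characterizes the $f\in\mathcal F(D)$ for which $f(n)/n$ is $CMO$ if and only if $\mu_D(\lambda)\le1$ for some $\lambda\in(0,1]$.

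\textup{(ii)} Condition \eqref{C1} characterizes them if and only if $\mu_D(\lambda)\le1$ for some $\lambda\in[0,1]$.
\end{theorem}

Here are some special cases.

\medskip\noindent\textbf{1)} Condition \eqref{C1} is the right one whenever the perimeter of $D$ is at most $2\pi$. This contains KS7, and it covers every disc of radius $1$. By continuity of $\mu_D$, condition \eqref{C0} suffices whenever the perimeter is less than $2\pi$.

\medskip\noindent\textbf{2)} Suppose that $D$ lies in the half-plane $\re z\le0$. For $\theta$ near $\pi$, the points of $D$ maximizing $\re(ze^{-i\theta})$ have negative real part. Hence $\mu_D(\lambda)>\mu_D(0)$ for $\lambda>0$, and both perimeter conditions in 1) are also necessary. In particular, \emph{KS8 remains true with $|f(p)|\le R$ in place of $|f(p)|\le1$ if and only if}
$$
R<\frac{2\pi}{\pi+2}=1.222\ldots
$$
For real values $-R\le f(p)\le0$, the exact range is $R<\pi$.

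\medskip\noindent\textbf{3)} For $D=[-1,R]$ with $R\ge0$, we have $\mu_D(1)=1$. So \eqref{C0} suffices however large $R$ is.

\medskip\noindent\textbf{4)} By (ii), the uniformity in $t$ cannot be removed from theorem 1, even for real $f$.

\section{Near Euler's example; rates of convergence, theorems 5 and 6}

The third family of \cite{KS} is also covered by our criterion.

\begin{theorem}
Let $f$ be an admissible $CM$ function with $\sum_{p\le x}|f(p)|^q\ll\pi(x)$ for some $q>1$. If
$$
\sum_{p\le x}\frac{|1+f(p)|-1}{p}\longrightarrow-\infty,
$$
then $f(n)/n$ is $CMO$.
\end{theorem}

Since $2(y-1)\le y^2-1$, condition \eqref{KS9} implies both hypotheses, with $q=2$. Thus in KS9 the assumption $|f(p)|\le1$ can be replaced by the necessary condition $|f(p)|<p$.

For small functions, $\M_0$ also governs the size of the partial sums, with no loss.

\begin{theorem}
Let $f$ be an admissible $CM$ function, bounded on the primes, and let $\beta<1$. Then
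$$
\sum_{n\le x}\frac{f(n)}n=O\big((\log x)^{-\beta}\big)\quad\Longleftrightarrow\quad\M_0(x)=O\big((\log x)^{-\beta}\big).
$$
The same equivalence holds with $o$ in place of $O$.
\end{theorem}

\section{Two auxiliary results}

For a $2\pi$-periodic function $H$, let $\overline H$ be its mean value, and let $\|H\|$ be the sum of $\sup|H|$ and of its variation over a period. The following lemma is classical; see \cite{HT} or \cite[chapter III.4]{Ten}.

\begin{lemma}\label{per}
There is an absolute constant $\gamma\in(0,1]$ such that, for $t\neq0$ and $2\le y\le x$,
$$
\sum_{y<p\le x}\frac{H(t\log p)}p=\overline H\log\frac{\log x}{\log y}
+O\Big(\frac{\|H\|}{|t|\log y}+\|H\|(1+|t|)e^{-\gamma\sqrt{\log y}}\Big),
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
By the prime number theorem, $\sum_{p\le e^v}1/p$ equals $\log v$ plus a constant plus $O(e^{-2\gamma\sqrt v})$. The variation of $H(tv)$ on an interval of length $1$ is $O((1+|t|)\|H\|)$. So partial summation replaces the sum by $\int_{\log y}^{\log x}H(tv)\,dv/v$, at the cost of the second error term. An integration by parts gives the first, since $H-\overline H$ has a primitive which is $O(\|H\|)$.
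\end{proof}

Put $y(0)=+\infty$ and
$$
y(t)=e^{1/|t|}\quad(0<|t|\le1),\qquad y(t)=\exp\big(\gamma^{-2}\log^2(3|t|)\big)\quad(|t|>1).
$$
For $y\ge y(t)$, the error in lemma \ref{per} is $O(\|H\|)$. Apply this to
$$
Z(x,t)=\sum_{p\le x}\frac{\cos(t\log p)}p\qquad(x\ge3),
$$
using Mertens' estimates for $p\le y(t)$. We get $Z(x,t)=\log\log\min(x,y(t))+O(1)$ for $|t|\le1$, and
\begin{equation}\label{Z1}
|Z(x,t)|\le2\log\log(3|t|)+O(1)\qquad(|t|>1).
\end{equation}
Hence, for all real $t$ and with an absolute constant,
\begin{equation}\label{Z2}
Z(x,t)+\log(1+|t|\log x)\ge\log\log x+\tfrac9{10}\log(1+|t|)-O(1).
\end{equation}

From now on we write $a(n)=f(n)/n$ and $A(s)=\sum a(n)n^{-s}$.

\begin{lemma}\label{eul}
Suppose that $\rho=\sup_p|a(p)|<1$ and $\sum_{p\le x}|a(p)|\log p\ll\log x$. Then $\sum_{n\le x}|a(n)|\ll(\log x)^B$ for some $B\ge1$, so that $A(s)$ converges absolutely for $\re s>0$. Moreover
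$$
|A(1/\log x+it)|\asymp|P(x,t)|\qquad(x\ge3,\ t\in\R).
$$
\end{lemma}

\begin{proof}
We have $\sum_{y<p\le y^2}|a(p)|\ll1$ for $y\ge2$. It follows that $\sum_{p\le x}|a(p)|\ll\log\log x$, which gives the first assertion through the Euler product. It also follows that
\begin{equation}\label{tail}
\sum_{p>x}|a(p)|p^{-1/\log x}\ll\sum_{j\ge0}e^{-2^j}\ll1 .
\end{equation}
Besides, $\sum_{p\le x}|a(p)|(1-p^{-1/\log x})\ll1$. As $\log(1-z)$ is Lipschitz on the disc $|z|\le\rho$, the logarithms of the two products differ by $O(1)$.
\end{proof}

\section{Proof of theorems 1 and 2}

It is enough to prove theorem 2. Put $b(d)=a(d)\Lambda(d)$, where $\Lambda$ is von Mangoldt's function. By \eqref{UI} and Mertens' estimate,
\begin{equation}\label{b1}
\sum_{p\le e^u}|b(p)|\ll u,\qquad\sum_{e^{u-w}<p\le e^u}|b(p)|=o(u)\quad\text{for each fixed }w>0 .
\end{equation}
The second estimate shows that $a(p)\to0$. So $\rho<1$, lemma \ref{eul} applies, and
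\begin{equation}\label{b2}
\sum_{p\le e^u}\sum_{k\ge2}|b(p^k)|\ll\sum_{p\le e^u}|a(p)|^2\log p=o(u).
\end{equation}
Let
$$
\ell(u)=\sum_{n\le e^u}a(n)-c\quad(u\ge0),\qquad\ell(u)=0\quad(u<0),
$$
and $\Psi(u)=\sum_{d\le e^u}b(d)$. Writing $u=(u-\log n)+\sum_{d\mid n}\Lambda(d)$ and using complete multiplicativity, we obtain
\begin{equation}\label{id}
u\,\ell(u)=\int_0^u\ell(v)\,dv+\sum_db(d)\,\ell(u-\log d)+c\,\Psi(u)\qquad(u\ge0).
\end{equation}

\medskip\noindent\textbf{The main inequalities.}
Let $M\ge1$, let $U$ be large, and let $B$ be as in lemma \ref{eul}. Let $\mathcal P$ be the set of primes with $U^{2B}<p\le e^U$ and $|f(p)|\le M$. Let $\mathcal E$ be the set of all the other primes and prime powers up to $e^U$. For $0\le u\le U$ put
$$
E_M(u)=\sum_{d\in\mathcal E}|b(d)\,\ell(u-\log d)|+|c\,\Psi(u)|+C_1M,
$$
where $C_1$ is a sufficiently large constant depending on $f$ and $c$.

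\begin{lemma}\label{fund}
There is an absolute constant $C_0\ge1$ such that, for $0<\delta<1$,
\begin{align}
|\ell(U)|&\le\frac{C_0M}U\int_0^U|\ell(u)|\,du+\frac{E_M(U)}U,\label{I}\\
\frac1U\int_{\delta U}^U|\ell(u)|\,du&\le\frac{8C_0M}\delta\,\M_c(e^U)+\frac1{\delta U}\sup_{\delta U\le u\le U}E_M(u).\label{II}
\end{align}
\end{lemma}

\begin{proof}
Let $h=U^{-B}$. If the interval $(X,Xe^h]$ meets $\mathcal P$, its length is $\asymp Xh\gg\sqrt X$. By the Brun--Titchmarsh inequality it then contains $O(Xh/\log X)$ primes. Consequently, with an absolute constant,
\begin{equation}\label{BT}
\sum_{p\in\mathcal P,\ v-h<\log p\le v}|b(p)|\ll Mh\qquad(v\in\R).
\end{equation}
Define
$$
\phi(v)=1+\frac1h\sum_{p\in\mathcal P,\ v-h<\log p\le v}b(p)\qquad(0\le v\le U),
$$
and $\phi=0$ elsewhere. Then $|\phi|\le C_0M$. With $*$ denoting convolution on $\R$, we have for $0\le u\le U$
$$
(\ell*\phi)(u)=\int_0^u\ell(v)\,dv+\sum_{p\in\mathcal P}\frac{b(p)}h\int_0^h\ell(u-\log p-w)\,dw .
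$$

On $(-\infty,U]$, $\ell$ is a step function, and the moduli of its jumps add up to $O(1/h)$ by lemma \ref{eul}. For $0\le w\le h$, a jump at the point $\xi$ contributes to $\ell(u-\log p)-\ell(u-\log p-w)$ only if $u-\xi-h<\log p\le u-\xi$. By \eqref{BT}, the last sum over $p$ therefore differs from $\sum_{p\in\mathcal P}b(p)\ell(u-\log p)$ by $O(M)$. Comparing with \eqref{id}, we get
\begin{equation}\label{smooth}
|u\,\ell(u)-(\ell*\phi)(u)|\le E_M(u)\qquad(0\le u\le U).
\end{equation}
Taking $u=U$ gives \eqref{I}.

Let $\ell_U$ be defined like $\ell$, but keeping only the integers whose prime factors are at most $e^U$. It is bounded and agrees with $\ell$ on $(-\infty,U]$. Its Laplace transform is $(Q(s)-c)/s$, where
$$
Q(s)=\prod_{p\le e^U}(1-a(p)p^{-s})^{-1}.
$$
The function $(Q(s)-c)/(1+Us)$ is holomorphic on $\re s\ge0$ and tends to $0$ at infinity there. On the imaginary axis its modulus is at most $\sqrt2\,\M_c(e^U)$. The maximum principle then gives
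$$
\Big|\frac{Q(s)-c}s\Big|\le2\sqrt2\,U\M_c(e^U)\qquad(\re s=1/U).
$$
By Plancherel's theorem,
$$
\int_0^\infty|(\ell_U*\phi)(u)|^2e^{-2u/U}du\le8U^2\M_c(e^U)^2\int_0^U|\phi(v)|^2dv .
$$
Since $e\sqrt8<8$, the Cauchy--Schwarz inequality yields
$$
\int_0^U|(\ell*\phi)(u)|\,du\le8C_0MU^2\M_c(e^U).
$$
Integrating \eqref{smooth} over $[\delta U,U]$ now gives \eqref{II}.
\end{proof}

\noindent\textbf{The condition is sufficient.}
Assume that $\M_c(x)\to0$. We first check that $c\,\Psi(u)=o(u)$. Suppose that $c\ne0$. Then $P(x,0)\to c\neq0$ and $a(p)\to0$, so the series $\sum_p\log(1-a(p))$ converges. Kronecker's lemma gives
$$
\sum_{p\le e^u}\log(1-a(p))\log p=o(u),
$$
and $\Psi(u)=o(u)$ follows from \eqref{b2}.

Put $m(U)=1+\sup_{0\le u\le U}|\ell(u)|$. The primes up to $U^{2B}$ contribute $O(\log U)$ to $\sum_{d\in\mathcal E}|b(d)|$. By \eqref{UI} and \eqref{b2}, for each $\varepsilon>0$ there is therefore a number $M(\varepsilon)\ge1$ such that, for large $U$,
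$$
E_{M(\varepsilon)}(u)\le\varepsilon\,U\,m(U)\qquad(0\le u\le U).
$$
Given $\eta\in(0,1)$, choose in turn
$$
M_1=M(\eta/2),\qquad\delta=\frac\eta{4C_0M_1},\qquad M_2=M(\delta^2).
$$
Inequality \eqref{II} with $M=M_2$, together with the trivial bound on $[0,\delta U]$, gives
$$
\frac1U\int_0^U|\ell(u)|\,du\le2\delta\,m(U)+\frac{8C_0M_2}\delta\M_c(e^U).
$$
Insert this in \eqref{I} with $M=M_1$. For all large $U$ we obtain
\begin{equation}\label{boot}
|\ell(U)|\le\eta\,m(U)+C_\eta\,\M_c(e^U),
\end{equation}
with $C_\eta$ independent of $U$.

With $\eta=1/2$, this gives $|\ell(U)|\le m(U)/2+1$ for $U\ge U_0$, whence $m(U)\le\max(m(U_0),4)$. So $m$ is bounded. Then \eqref{boot} shows that $\limsup|\ell(U)|\le\eta\sup m$ for every $\eta$. Thus $\ell(U)\to0$.

\medskip\noindent\textbf{The condition is necessary.}
Assume that $\ell(u)\to0$. For $\re s>0$,
\begin{equation}\label{lap}
A(s)-c=s\int_0^\infty\ell(u)e^{-su}du .
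\end{equation}
Hence, uniformly in $t$,
\begin{equation}\label{abel}
A(1/U+it)-c=o(1+|t|U)\qquad(U\to+\infty).
\end{equation}
If $c=0$, lemma \ref{eul} completes the proof.

Let $c\ne0$. In \eqref{id}, split the sum at $\log d=u-w$, with $w$ fixed and large. By \eqref{b1} and \eqref{b2} we find that $\Psi(u)=o(u)$, and then that $\Theta(u):=\sum_{p\le e^u}b(p)=o(u)$.

Fix $R\ge1$ and let $|t|\le R/U$. The logarithm of $A(1/U+it)/P(e^U,t)$ is
$$
\frac1U\sum_pb(p)\,k\Big(\frac{\log p}U\Big)
+O\Big(\frac1U\sum_{p\le e^U}|a(p)|^2\log p+\sum_{p>e^U}|a(p)|^2p^{-1/U}\Big),
$$
where $k(w)=e^{-itUw}(e^{-w}-\mathbf 1_{w\le1})/w$. The error term is $o(1)$, by \eqref{b2}, \eqref{tail} and $a(p)\to0$. The function $k$ has a jump of modulus $1$ at $w=1$, and elsewhere $k$ and $k'$ are $O_R(e^{-w})$. By partial summation the main term is
$$
\ll_R\frac{|\Theta(U)|}U+\int_0^\infty\frac{|\Theta(Uw)|}U\,e^{-w}dw=o(1).
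$$
With \eqref{abel}, this shows that $P(e^U,t)\to c$ uniformly for $|t|\le R/U$.

For $|t|>R/U$, lemma \ref{eul} and \eqref{abel} give
$$
\frac{|P(e^U,t)-c|}{1+|t|U}\ll\frac{|A(1/U+it)-c|+|c|}{1+|t|U}\le o(1)+\frac{|c|}R .
$$
Since $R$ is arbitrary, $\M_c(x)\to0$. \qed

\section{Proof of theorem 3}

\noindent\textbf{Preliminary remark.}
We modify Euler's example on blocks of primes. Each block gives $|A(s)/s|$ a large number of peaks. They are too low to violate \eqref{crit}, but together they have a large $L^2$ norm. In the estimates for $S$ and $\Delta$ below, all implied constants are absolute.

\medskip\noindent\textbf{Construction.}
Let $K_N(v)=\sum_{|k|<N}(1-|k|/N)e^{ikv}$ be Fej\'er's kernel, and consider the shifted de la Vall\'ee Poussin kernel
$$
W_N(v)=e^{3iNv}\big(2K_{2N}(v)-K_N(v)\big)=\sum_{N<k<5N}w_ke^{ikv}.
$$
We have $0\le w_k\le1$, and $w_k=1$ for $2N\le k\le4N$. Also $|W_N|\le3N$, and the mean value of $|W_N|$ is at most $3$.

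Start from $z_0=2$ and $f(2)=-1$. Suppose $f$ defined on the primes up to $z_{j-1}$, and put $\Gamma_j=\sum_{p\le z_{j-1}}|1+f(p)|/p$. Choose an integer $N=N_j$ with
$$
\log N\ge100(\Gamma_j+j).
$$
Next choose $y=y_j>2z_{j-1}$, put $L=\log y$, and define $z=z_j$ by $\log z=N^{2/3}L^2$. We take $y$ so large that $L\ge N^2$ and
\begin{gather}
1+6N\le\min(\omega(p),p^{1/4})\qquad(p>y),\label{y1}\\
\sum_{X<p\le2X}|W_N(\log p)|\le\frac{50X}{\log X}\qquad(X\ge y/2),\label{y2}\\
\sum_{y<p\le z}\frac{|W_N(\log p)|}p\le3\log\frac{\log z}L+1.\label{y3}
\end{gather}
Condition \eqref{y2} is possible by the prime number theorem, because $|W_N|$ has integral at most $6\pi$ over a period. Condition \eqref{y3} is possible by lemma \ref{per}. Set
$$
f(p)=-1\quad(z_{j-1}<p\le y_j),\qquad f(p)=-1+2W_N(\log p)\quad(y_j<p\le z_j).
$$
By \eqref{y1}, $|f(p)|\le\min(\omega(p),p^{1/4})$ for all $p$. An interval $(X,2X]$ meets at most one block $(y_j,z_j]$, so \eqref{y2} gives $\sum_{p\le x}|f(p)|\ll\pi(x)$. In particular \eqref{MD} and lemma \ref{eul} apply.

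\medskip\noindent\textbf{The criterion holds.}
Let $y_j\le x<y_{j+1}$ and $x'=\min(x,z)$. Put
$$
G(x,t)=2\sum_kw_k\sum_{y<p\le x'}\frac{\cos((t-k)\log p)}p .
$$
Then
\begin{equation}\label{SG}
|S(x,t)+Z(x,t)-G(x,t)|\le\Gamma_j,
\end{equation}
and \eqref{Z2} gives
$$
\Delta(x,t)\le\Gamma_j+G(x,t)-\log\log x-\tfrac9{10}\log(1+|t|)+O(1).
$$

Suppose first that $|t|\le L^{10}$. By lemma \ref{per}, each $k$ with $|t-k|\ge1/2$ contributes $O(1/L)$ to $G(x,t)$. Together these $k$ contribute $O(1)$. If there is no other $k$, then $\Delta(x,t)\le\Gamma_j-\log L+O(1)$. Otherwise there is exactly one other, $|t|\ge N$, and $G(x,t)\le2\log(\log x'/L)+O(1)$. In that case
$$
\Delta(x,t)\le\Gamma_j+\log\frac{\log x'}{L^2}-\tfrac9{10}\log N+O(1)\le\Gamma_j-\tfrac7{30}\log N+O(1).
$$

If $|t|>L^{10}$, we use \eqref{y3} and get
$$
\Delta(x,t)\le\Gamma_j+6\log(N^{2/3}L)-10\log L+O(1)\le\Gamma_j-\log L+O(1).
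$$
In every case $\Delta(x,t)\le-j+O(1)$. So \eqref{crit} holds and $\M_0(x)\to0$.

\medskip\noindent\textbf{The partial sums are unbounded.}
Let $\sigma=1/\log z$, and let $|t-k|\le\sigma$ for an integer $k\in[2N,4N]$. By Mertens' estimates for this $k$, and by the bound above for the others,
$$
G(z,t)=2\log\frac{\log z}L+O(1)=\log\frac{N^{2/3}}\sigma+O(1).
$$
From \eqref{SG}, \eqref{Z1} and lemma \ref{eul}, we deduce that
$$
\Big|\frac{A(\sigma+it)}{\sigma+it}\Big|\gg\frac{N^{-1/3-1/100}}{\sigma(\log N)^2},
$$
with a constant independent of $j$. These values of $t$ form a set of measure at least $4N\sigma$. Apply Plancherel's theorem to \eqref{lap}, with $c=0$:
$$
\pi\sup_u|\ell(u)|^2\ge2\pi\sigma\int_0^\infty|\ell(u)|^2e^{-2\sigma u}du
=\sigma\int_\R\Big|\frac{A(\sigma+it)}{\sigma+it}\Big|^2dt\gg\frac{N^{1/3-1/50}}{(\log N)^4}.
$$
The right side tends to infinity with $j$. \qed

\section{Proof of theorem 4}

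By theorem 1, conditions \eqref{C0} and \eqref{C1} are necessary, so only their sufficiency is in question. We write $\mu=\mu_D$. Implied constants may depend on $D$.

\medskip\noindent\textbf{The positive statements.}
Suppose that $\mu(\lambda)\le1$, and let $f\in\mathcal F(D)$ satisfy \eqref{C0}. Apply lemma \ref{per} to the Lipschitz function $H(\theta)=\max_{z\in D}\re(z(e^{-i\theta}-\lambda))$. For $x\ge y\ge y(t)$ it gives
\begin{equation}\label{inc}
S(x,t)-S(y,t)\le\lambda\big(S(x)-S(y)\big)+\log\frac{\log x}{\log y}+O(1).
\end{equation}
For $x\ge3$ put $y_*=\min(x,y(t))$. If $|t|\le1$, then $S(y_*,t)=S(y_*)+O(1)$. If $|t|>1$, then $S(y_*,t)$ and $S(y_*)$ are $O(\log\log(9|t|))$. Using \eqref{inc} when $x>y(t)$, we obtain
\begin{align}
\Delta(x,t)&\le\lambda S(x)+(1-\lambda)S(y_*)+O(1)&&(|t|\le1),\label{small}\\
\Delta(x,t)&\le\lambda S(x)-\tfrac12\log|t|+O(1)&&(|t|>1).\label{large}
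\end{align}
The function $S$ is bounded above. So if $\lambda>0$, then $\sup_t\Delta(x,t)\le\lambda S(x)+O(1)$, and \eqref{crit} holds.

Now let $\lambda=0$, and assume \eqref{C1}. Fix $R>0$. By \eqref{small} and \eqref{large}, there is a $T>1$ such that, for large $x$, we have $\Delta(x,t)\le-R$ whenever $|t|\le1/T$ or $|t|\ge T$. By \eqref{inc}, there is a constant $C_2$ such that
$$
\Delta(x,t)\le\Delta(y,t)+C_2\qquad(x\ge y\ge y(t)).
$$
For each $\tau$ with $1/T\le|\tau|\le T$, condition \eqref{C1} provides $y_\tau\ge\sup_{1/T\le|t|\le T}y(t)$ with $\Delta(y_\tau,\tau)<-R-C_2$. By continuity, $\Delta(y_\tau,t)<-R-C_2$ for $t$ in a neighbourhood of $\tau$. Finitely many of these neighbourhoods cover the set $1/T\le|t|\le T$. So $\sup_t\Delta(x,t)\le-R$ for large $x$, and \eqref{crit} holds again.

\medskip\noindent\textbf{Profiles.}
Call \emph{profile} a $2\pi$-periodic function $\xi:\R\to D$ of bounded variation on a period, and put
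$$
r_0(\xi)=\frac1{2\pi}\int_0^{2\pi}\re\xi(\theta)\,d\theta,\qquad
r_1(\xi)=\frac1{2\pi}\int_0^{2\pi}\re\big(\xi(\theta)e^{-i\theta}\big)\,d\theta .
$$
We always have $r_1-\lambda r_0\le\mu(\lambda)$. There is equality for $\xi_\lambda$, where $\xi_\lambda(\theta)$ is a point of $D$ maximizing $\re(z(e^{-i\theta}-\lambda))$. As $\theta$ runs through $(0,2\pi)$, the argument of $e^{i\theta}-\lambda$ increases, by at most $2\pi$. So $\xi_\lambda$ goes at most once around the boundary of $D$. It is therefore a profile, and $\|\xi_\lambda\|\ll1$ uniformly in $\lambda$.

In both constructions below we take $f(p)=0$ for $p\le x_1$, where $x_1=3+\max_{z\in D}|z|$. This ensures admissibility.

\medskip\noindent\textbf{First case: $\mu>1$ on $[0,1]$.}
We construct $f\in\mathcal F(D)$ satisfying \eqref{C1} but not \eqref{crit}.

The pairs $(r_0(\xi),r_1(\xi))$ form a convex set. This set meets the open sector $\{r_1>1,\ r_1-r_0>1\}$. Otherwise a line would separate the two sets, and we would have $r_1-\lambda r_0\le1$ for all profiles and some $\lambda\in[0,1]$, that is, $\mu(\lambda)\le1$. Fix then a profile $\xi$ such that
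$$
\kappa:=r_1-1>\max(r_0,0),
$$
and a point $z^*\in D$ with $\re z^*<0$.

Given $x_j$, put $f(p)=z^*$ for $x_j<p\le y_j$, where $y_j>x_j$ is so large that $\log y_j\ge2^j$ and $R_j:=-S(y_j)\ge j$. Note that $R_j\ll\log\log y_j$. Then put
$$
t_j=\frac1{\log y_j},\qquad\log x_{j+1}=e^{R_j/\kappa}\log y_j,\qquad f(p)=\xi(t_j\log p)\quad(y_j<p\le x_{j+1}).
$$
By lemma \ref{per}, for $y_j\le x\le x_{j+1}$,
$$
S(x)\le-R_j\Big(1-\frac{\max(r_0,0)}\kappa\Big)+O(1).
$$
Since $S$ decreases on $[x_{j+1},y_{j+1}]$, we have $S(x)\to-\infty$. The same lemma, with $S(y_j,t_j)=-R_j+O(1)$, gives
$$
\Delta(x_{j+1},t_j)=-R_j+\frac{r_1R_j}\kappa-\frac{R_j}\kappa+O(1)=O(1).
$$
So \eqref{crit} fails.

Fix $\tau\ne0$. By lemma \ref{per}, $\sum_{w<p\le w'}p^{-1-i\tau}\ll_\tau1/\log w$. The sum of $f(p)p^{-1-i\tau}$ over any subinterval of $(x_j,y_j]$ is thus $O_\tau(1/\log x_j)$. On $(y_j^k,y_j^{k+1}]$, the function $\xi(t_j\log p)$ has variation $O(1)$. By partial summation, the sum over any subinterval of $(y_j,x_{j+1}]$ is
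$$
\ll_\tau\sum_{k\le e^{R_j/\kappa}}\frac1{k\log y_j}\ll\frac{\log\log y_j}{\log y_j}.
$$
These bounds are summable in $j$. Hence $S(x,\tau)=O_\tau(1)$, and \eqref{C1} holds.

\medskip\noindent\textbf{Second case: $\mu(0)\le1$ and $\mu>1$ on $(0,1]$.}
We construct $f\in\mathcal F(D)$ satisfying \eqref{C0} but not \eqref{C1}.

Let $\xi^{(j)}$ be the profile $\xi_\lambda$ with $\lambda=2^{-j}$. Put $\alpha_j=-r_0(\xi^{(j)})$ and $\beta_j=r_1(\xi^{(j)})$. Then
$$
\beta_j\le\mu(0)\le1<\mu(2^{-j})=\beta_j+2^{-j}\alpha_j .
$$
So $0<\alpha_j\ll1$ and $(\beta_j-1)/\alpha_j>-2^{-j}$. Define
$$
\log x_{j+1}=e^{1/\alpha_j}\log x_j,\qquad f(p)=\xi^{(j)}(\log p)\quad(x_j<p\le x_{j+1}).
$$
The numbers $\log x_j$ grow at least geometrically. By lemma \ref{per}, for $x_j\le x\le x_{j+1}$,
\begin{align*}
S(x)-S(x_j)&=-\alpha_j\log\frac{\log x}{\log x_j}+O\Big(\frac1{\log x_j}\Big),\\
S(x,1)-S(x_j,1)&=\beta_j\log\frac{\log x}{\log x_j}+O\Big(\frac1{\log x_j}\Big).
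\end{align*}
The errors are summable. The first formula gives $S(x)\le-j+O(1)$ on $[x_j,x_{j+1}]$. The second shows that $S(x_j,1)-\log\log x_j$ is bounded below.

The first case proves the ``only if'' part of (ii). The two cases together prove that of (i). \qed

\section{Proof of theorem 5}

We may assume that $q\le2$. Hypothesis \eqref{UI} holds, by \eqref{Phi}. Partial summation gives $\sum|a(p)|^2\le\sum|a(p)|^q<\infty$, so \eqref{MD} applies. Now
$$
S(x,t)\le\sum_{p\le x}\frac{|1+f(p)|}p-Z(x,t).
$$
By \eqref{Z2} and Mertens' estimate,
$$
\sup_t\Delta(x,t)\le\sum_{p\le x}\frac{|1+f(p)|-1}p+O(1).
$$
Theorem 2 completes the proof. \qed

\section{Proof of theorem 6}

We keep the notation of section 7, with $c=0$. If $\ell(u)\ll(1+u)^{-\beta}$, then $\int_0^\infty|\ell(u)|e^{-u/U}du\ll U^{1-\beta}$, because $\beta<1$. By \eqref{lap} and lemma \ref{eul}, $\M_0(e^U)\ll U^{-\beta}$. The same argument works with $o$.

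For the converse, fix $M\ge\max(1,\sup|f(p)|)$ and $\delta\in(0,1)$, and put
$$
m_\beta(U)=\sup_{0\le u\le U}(1+u)^\beta|\ell(u)|\ge1 .
$$
The set $\mathcal E$ now consists of the primes up to $U^{2B}$ and of higher prime powers. Choose $\kappa\in(0,1/2)$ so small that $\sup_p|a(p)|p^\kappa<1$. Then
$$
\sum_p\sum_{k\ge2}|b(p^k)|p^{k\kappa}<\infty .
$$

Let $\delta U\le u\le U$, with $U$ large. The $d\in\mathcal E$ with $\log d\le u/2$ contribute $O_\delta(m_\beta(U)U^{-\beta}\log U)$ to $E_M(u)$. The others are higher prime powers and contribute $O(U^Be^{-\kappa\delta U/2})$. As $\beta<1$, it follows that
$$
E_M(u)=o\big(U^{1-\beta}m_\beta(U)\big)
$$
uniformly in this range. Moreover
$$
\int_0^{\delta U}|\ell(u)|\,du\le m_\beta(U)\,\frac{(1+\delta U)^{1-\beta}}{1-\beta}.
$$
Lemma \ref{fund} therefore gives, with $C$ independent of $\delta$ and $U$,
$$
(1+U)^\beta|\ell(U)|\le\big(C\delta^{1-\beta}+o(1)\big)m_\beta(U)+C\delta^{-1}U^\beta\M_0(e^U).
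$$
If $U^\beta\M_0(e^U)$ is bounded, take $C\delta^{1-\beta}<1/2$. Arguing as after \eqref{boot}, we see that $m_\beta$ is bounded. If in addition $U^\beta\M_0(e^U)\to0$, let $U\to+\infty$ and then $\delta\to0$. This gives $\ell(U)=o(U^{-\beta})$. \qed

\end{document}
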